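\documentclass[11pt,preprint,aps,showkeys]{revtex4}
\usepackage{amsmath,amssymb,bm,hyperref}

\begin{document}

\title{All-order multipole response and its wavelength dependence for incoherent sources imaged by a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive, to all orders in the source moments, the difference between the wave-optical image of an incoherent source behind a Schwarzschild black hole and that of a point source at its brightness centroid. This residual was previously known through its second-order term and through numerical scans. Starting from the semiclassical glory field, we show that in the paraxial short-wavelength limit it is generated at the rim of the aperture. Its main term measures the source visibility on a baseline $2b_1$, where $b_1$ is the impact parameter of the Einstein ring. For a binary of half-separation $a$ at distance $z_0$ we obtain explicit formulas for the residual strength and for the truncation error at every order. The expansion parameter is $\kappa=2\omega b_1a/z_0$, which does not involve the aperture, and the previously proposed aperture criterion is not sufficient. The residual first grows linearly with frequency, then reaches a maximum of first order in $a$, and afterwards decays. With no adjustable parameter, the formulas reproduce the published partial-wave residual strengths to about $10\%$ and place the second-order breakdown at $M\omega\simeq16$, against the reported $17<M\omega<18$. We also show that the Fourier image retains a vanishing fraction of the distinguishability carried by the collected field.
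\end{abstract}

\keywords{black-hole wave optics; Einstein ring; incoherent sources; glory scattering; multipole expansion}

\maketitle

\section{Introduction}

A black hole focuses the waves from a source behind it onto an axial caustic, where a telescope records a diffraction-broadened Einstein ring. Kanai and Nambu obtained such images by Fourier transforming the scattered field over a finite aperture \cite{Kanai}. Nambu and Noda described the field near the axis analytically \cite{NambuNoda}, in the Bessel-function form familiar from glory scattering \cite{FordWheeler,Matzner}. Later work has treated rotating backgrounds \cite{Willenborg1}, multiple point sources \cite{Willenborg2}, electromagnetic emitters \cite{Nazare}, and strong-field lensing of gravitational waves \cite{Santos}.

The same imaging integral occurs for the solar gravitational lens. Turyshev and Toth evaluated it for displacements from the axis that are either much smaller or much larger than one fringe of the Bessel pattern \cite{TT1}, and applied the results to extended sources \cite{TT2}. Reference~\cite{TT1} leaves displacements of about one fringe to numerical integration. That is the range needed to follow a close binary beyond the lowest order in its separation.

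The closest work to ours is that of Cao, Zhang, Guo, and Cai \cite{Cao}. They subtracted from the image of an incoherent binary the image of a single source at its brightness centroid, and showed that the leading residual is proportional to the second central moment. Its frequency dependence was found numerically. The residual grew by a factor of about three over $3\le M\omega\le12$, and the relative error of the second-order term reached unity between $M\omega=17$ and $18$. They attributed both trends to the parameter $\eta=\omega da/z_0$, where $d$ is the aperture radius, $a$ the half-separation, and $z_0$ the source distance.

In this work we sum the whole moment expansion, for any brightness distribution close to the axis. The main result is Eq.~\eqref{eq:main}, which gives the residual image explicitly. From it we obtain the residual strength and the error of every truncation, Eqs.~\eqref{eq:S} and \eqref{eq:En}. These formulas account for the scans of Ref.~\cite{Cao}, replace $\eta$ by a parameter fixed by the black hole, and show that the growth with frequency ends at a maximum. The one approximation that we adopt without a rigorous remainder estimate is the standard semiclassical glory field. We state its assumed accuracy in Sec.~\ref{sec:glory} and estimate all later errors from it.

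Several ideas used here are old. Edge waves and source visibilities belong to classical optics \cite{BornWolf}, and a gravitational lens has long been viewed as an interferometer \cite{Schneider,Borra}. The advantage of mode sorting over direct imaging is known for ordinary telescopes \cite{Tsang,Lu,Grace}. Our contribution is the explicit all-order response of the ring image and its consequences.

Section~\ref{sec:model} sets up the model and the glory field. Section~\ref{sec:rim} computes the change of the image under a source displacement. Section~\ref{sec:response} derives the all-order response, its scaling laws, and a bound on the distinguishability retained by the image. Section~\ref{sec:comparison} compares the formulas with Ref.~\cite{Cao}, and Sec.~\ref{sec:conclusions} concludes.

\section{Partial-wave model and glory field}\label{sec:model}

This section defines the quantities to be computed and the limit in which we compute them. We first recall the imaging model, then identify the rays that reach the observer, and finally express the field in terms of those rays.

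\subsection{Source geometry and residual measures}

We use the scalar model of Refs.~\cite{Kanai,Cao}, with $f(r)=1-2M/r$ and time dependence $e^{-i\omega t}$. A unit source sits at $(\mathbf x_s,-z_0)$, where $\mathbf x_s$ is a transverse vector, so its radius is $r_s=(z_0^2+x_s^2)^{1/2}$. On the observation sphere $r=R$ it produces the field
\begin{equation}
 \Phi=\frac1R\sum_{l=0}^\infty\frac{2l+1}{4\pi}(-1)^lG_l(R,r_s)P_l(\cos\gamma).
 \label{eq:pw}
\end{equation}
Here $G_l$ is the radial Green function, ingoing at the horizon and outgoing at infinity. The angle $\gamma$ is measured from the direction $\mathbf m=(-\mathbf x_s,z_0)/r_s$ opposite to the source. We assume $4M\le z_0<R$.

The lens has radius $d$ and is centered on the positive $z$ axis. With $\theta_d=d/R$, its points have directions $\mathbf n=(\theta_d\mathbf u,\sqrt{1-\theta_d^2u^2})$, where $u=|\mathbf u|\le1$. Up to a constant, the image at angular position $\bm\alpha$ is
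\begin{equation}
 K(\mathbf p;\mathbf x_s)=|A|^2,\qquad
 A=\int_{u\le1}\Phi\,e^{-i\mathbf p\cdot\mathbf u}\,d^2u,\qquad
 \mathbf p=\omega d\,\bm\alpha=p\,\mathbf e_\varphi ,
 \label{eq:image}
\end{equation}
where $\mathbf e_\varphi=(\cos\varphi,\sin\varphi)$.

Let $\langle\cdot\rangle$ denote the average over the normalized brightness distribution, and let $\mathbf x_c=\langle\mathbf x_s\rangle$. The incoherent image is $I=\langle K\rangle$ and the residual is $\Delta I=I-K(\mathbf p;\mathbf x_c)$. We write $\Delta I_n$ for the residual obtained when $K$ is replaced by its Taylor polynomial of degree $n$ about $\mathbf x_c$. Following Ref.~\cite{Cao}, which considered $n=2$, we define
\begin{equation}
 S=\frac{\|\Delta I\|_2}{\|I\|_2},\qquad
 E_n=\frac{\|\Delta I-\Delta I_n\|_2}{\|\Delta I\|_2}.
 \label{eq:measures}
\end{equation}
The image region for these norms is specified in Eq.~\eqref{eq:annulus}.

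\subsection{Rays that reach the axis}

A null ray with periapsis $r_p\in(3M,z_0]$ has impact parameter $b=r_p/\sqrt{f(r_p)}$. Setting $r_p/r=\cos\chi$ in the orbit equation gives the angle swept between $z_0$ and $R$,
\begin{equation}
 \Theta(b)=\sum_{r\in\{z_0,R\}}\int_0^{\arccos(r_p/r)}
 \left[1-\frac{2M}{r_p}\left(\cos\chi+\frac1{1+\cos\chi}\right)\right]^{-1/2}d\chi .
 \label{eq:Theta}
\end{equation}
The integrand and the upper limits decrease with $r_p$, while $b$ increases. Hence $\Theta'(b)<0$. The angle diverges logarithmically as $b\to3\sqrt3M$. At $r_p=z_0$ only one integral remains and its integrand is at most $2$, so $\Theta<\pi$. Rays emitted outward sweep a still smaller angle.

The rays from an aligned source to the center of the lens therefore form one cone for each $j=1,2,\dots$, defined by
\begin{equation}
 \Theta(b_j)=(2j-1)\pi,\qquad
 \Lambda_j=-\frac1{\Theta'(b_j)}>0,\qquad
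 \beta_j=\frac{b_j}{b_1}.
 \label{eq:bj}
\end{equation}
The cone $j=1$ forms the Einstein ring. The others wind around the black hole and have $\Lambda_j=O(Me^{-2\pi j})$.

\subsection{Glory field and scaling limit}\label{sec:glory}

We introduce the dimensionless quantities
\begin{equation}
 N=\omega b_1\theta_d,\qquad
 \zeta_j=\tfrac12\omega\Lambda_j\theta_d^2,\qquad
 \zeta=\zeta_1,\qquad
 \mathbf y=-\frac{\omega b_1}{z_0}\,\mathbf x_s .
 \label{eq:parameters}
\end{equation}
Thus $N$ is the ring radius in units of the diffraction angle $1/(\omega d)$, and $\zeta$ is the defocus phase of the ring at the edge of the lens. We take
\begin{equation}
 N\to\infty\quad\text{with $\zeta$ and $|\mathbf y|$ bounded, at fixed $z_0/M$ and $R/M$.}
 \label{eq:limit}
\end{equation}
It follows that $\theta_d=O(N^{-1})$ and $(M\omega)^{-1}=O(N^{-2})$. This is a paraxial short-wavelength limit in which source moments of all orders contribute comparably.

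Consider first the aligned source. Put $l+\frac12=\omega b$ and $k(r,b)=(1-b^2f/r^2)^{1/2}$. The part of the WKB Green function reflected at the periapsis is
\begin{equation}
 G_l\simeq-\frac{e^{i\omega\mathcal S(b)}}{2\omega\sqrt{k(z_0,b)k(R,b)}},\qquad
 \mathcal S(b)=\sum_{r\in\{z_0,R\}}\int_{r_p}^{r}\frac{k(r',b)}{f(r')}\,dr',
\end{equation}
with $\mathcal S'=-\Theta$. We insert this in Eq.~\eqref{eq:pw}, apply Poisson summation, and use
\begin{equation}
 P_l(\cos\gamma)\simeq J_0(\omega b\gamma)
 =\frac1{2\pi}\int_0^{2\pi}e^{i\omega b\gamma\cos\psi}\,d\psi .
\end{equation}
The $j$th term has the phase $\omega[\mathcal S(b)+(2j-1)\pi b+b\gamma\cos\psi]$, which is stationary at $b\simeq b_j-\Lambda_j\gamma\cos\psi$. With $\gamma\simeq\theta_du$, the integral over $b$ leaves a constant $c_j$ times
\begin{equation}
 \frac1{2\pi}\int_0^{2\pi}\exp\!\left(i\beta_jNu\cos\psi-i\zeta_ju^2\cos^2\psi\right)d\psi .
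\end{equation}
Replacing $\cos^2\psi$ by $1$ changes the integrand by a multiple of $u^2\sin^2\psi$. An integration by parts shows that this change is smaller by a factor $N^{-1}$. The field of the aligned source is therefore
\begin{equation}
 \Phi_0(\mathbf u)=\sum_{j\ge1}c_j\,e^{-i\zeta_ju^2}J_0(\beta_jNu)+\mathcal E(\mathbf u),
 \label{eq:glory}
\end{equation}
where we normalize $c_1=1$ and
\begin{equation}
 c_j\propto(-1)^jb_j\left[\frac{\Lambda_j}{k(z_0,b_j)k(R,b_j)}\right]^{1/2}
 e^{i\omega[\mathcal S(b_j)+(2j-1)\pi b_j]} .
 \label{eq:cj}
\end{equation}
The sum $\sum_j|c_j|$ converges geometrically.

Equation~\eqref{eq:glory} is the usual glory approximation \cite{FordWheeler,Matzner,NambuNoda}, written for finite distances. We use it in its usual sense, namely that the remainder is small compared with the Bessel envelope and oscillates no faster than the field:
\begin{equation}
 |\partial_{\mathbf u}^n\mathcal E|=o(1)\,N^n(1+Nu)^{-1/2},\qquad u\le2,
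 \label{eq:accuracy}
\end{equation}
for each fixed $n$. Likewise, each derivative of the field with respect to $r_s$ costs at most a factor $O(\omega)$. These are the only properties of black-hole propagation needed below.

\section{Lens-plane field and rim contribution to the image}\label{sec:rim}

We now compute how the image changes when the source moves. The change turns out to be of relative order $N^{-1}$, which could be smaller than the error in Eq.~\eqref{eq:glory}. We therefore use spherical symmetry to isolate the change before approximating it. The estimates that lead to Eq.~\eqref{eq:kernel} are uniform in the limit \eqref{eq:limit}. By Eq.~\eqref{eq:accuracy}, they also hold after any fixed number of derivatives with respect to $\mathbf y$.

The image region is an annulus of fixed angular width that contains the Einstein ring and no other ring,
\begin{equation}
 |v|\le\delta N,\qquad v=p-N,\qquad 0<\delta<1-\beta_2 .
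 \label{eq:annulus}
\end{equation}
The results do not depend on $\delta$.

\subsection{Source displacement as aperture displacement}

Equation~\eqref{eq:pw} depends on direction only through $\mathbf n\cdot\mathbf m$. The rotation about $\mathbf e_z\times\mathbf m$ that takes $\mathbf m$ to the $z$ axis maps the lens point $\mathbf u$ exactly to
\begin{equation}
 \mathbf u'=\mathbf u-\frac{\mathbf m_\perp}{\theta_d}
 \left[\sqrt{1-\theta_d^2u^2}+\frac{\theta_d\,\mathbf m_\perp\cdot\mathbf u}{1+m_z}\right].
\end{equation}
Since $\mathbf m_\perp/\theta_d=(z_0/r_s)\,\mathbf y/N$, we have $\mathbf u'=\mathbf u-\mathbf y/N+O(N^{-3})$. The change of source radius obeys $\omega(r_s-z_0)=O(N^{-2})$. The mean-value theorem then gives
\begin{equation}
 \Phi_{\mathbf y}(\mathbf u)=\Phi_0(\mathbf u-\mathbf y/N)+O\!\left(N^{-2}(1+Nu)^{-1/2}\right),
 \label{eq:translation}
\end{equation}
where $\Phi_0$ is the full field, including $\mathcal E$.

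The remainder in Eq.~\eqref{eq:translation} is $O(N^{-5/2})$ in both $L^1$ and $L^2$ on the lens. Its Fourier transform is thus $O(N^{-5/2})$ both uniformly and in $L^2$. Shifting the integration variable, we obtain in both norms
\begin{equation}
 A_{\mathbf y}=e^{-i\mathbf p\cdot\mathbf y/N}B_{\mathbf y}+O(N^{-5/2}),\qquad
 B_{\mathbf y}=\int_{|\mathbf u+\mathbf y/N|\le1}\Phi_0(\mathbf u)\,e^{-i\mathbf p\cdot\mathbf u}\,d^2u .
 \label{eq:B}
\end{equation}
The phase factor drops out of the intensity. To this accuracy the source position enters the image only through the position of the aperture rim.

\subsection{Image of the aligned source}

For $\mathbf y=0$ we have $B_0=2\pi\int_0^1\Phi_0J_0(pu)\,u\,du$. The bound $|J_0(z)|\le(2/\pi z)^{1/2}$ gives $B_0=O(N^{-1})$ on the annulus. The large-argument form of $J_0$ gives
\begin{equation}
 2\pi uJ_0(\beta_jNu)J_0(pu)=\frac{2}{\sqrt{\beta_jNp}}
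 \left\{\cos[(p-\beta_jN)u]+\sin[(p+\beta_jN)u]+O\!\left(\frac1{1+Nu}\right)\right\}.
\end{equation}
We multiply by $e^{-i\zeta_ju^2}$ and integrate over $u$. Inside the braces, the sine contributes $O(N^{-1})$, as does the cosine for $j\ge2$. The last term contributes $O(N^{-1}\ln N)$. All of these tend to zero in $L^2(dv)$ over $|v|\le\delta N$. By Parseval's identity, $\mathcal E$ contributes $o(N^{-1/2})$ to $B_0$ in $L^2(d^2p)$, which is $o(N^{-1})$ in $L^2(dv)$.

Only the cosine with $j=1$ survives. Its integral is $O(1/(1+|v|))$, so we may set $p=N$ in the prefactor. With the error measured in $L^2(dv)$,
\begin{equation}
 B_0=\frac2N\left[e^{-i\zeta}F^*(v)+o(1)\right],\qquad
 F(v)=\int_0^1e^{-i\zeta(1-u^2)}\cos(vu)\,du .
 \label{eq:B0}
\end{equation}
For $\zeta=0$ the ring profile is $F=\sin v/v$.

\subsection{Wave diffracted at the rim}

In the direction $\mathbf e_\psi$, the shifted rim lies at $u=1+w(\psi)/N$, with $w(\psi)=-\mathbf y\cdot\mathbf e_\psi+O(N^{-1})$. The difference $\delta B=B_{\mathbf y}-B_0$ is exactly
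\begin{align}
 \delta B&=\frac1N\int_0^{2\pi}e^{-ip\cos(\psi-\varphi)}\,W(\psi)\,d\psi,\\
 W(\psi)&=\int_0^{w(\psi)}\Phi_0\!\left(1+\frac wN\right)
 e^{-i(p/N)w\cos(\psi-\varphi)}\left(1+\frac wN\right)dw .
\end{align}
The function $W$ and its derivatives are $O(N^{-1/2})$. The stationary-phase theorem \cite{Hormander} gives
\begin{equation}
 \delta B=\frac1N\sqrt{\frac{2\pi}{p}}
 \left[e^{-i(p-\pi/4)}W(\varphi)+e^{i(p-\pi/4)}W(\varphi+\pi)\right]+O(N^{-3}).
 \label{eq:sp}
\end{equation}
In particular, $\delta B=O(N^{-2})$ throughout the annulus.

Set $t=\mathbf y\cdot\mathbf e_\varphi$. For bounded $v$, and up to $o(N^{-1/2})$,
\begin{gather}
 W(\varphi)=-\int_0^t\Phi_0\!\left(1-\frac wN\right)e^{iw}dw,\qquad
 W(\varphi+\pi)=\int_0^t\Phi_0\!\left(1+\frac wN\right)e^{iw}dw,\\
 \Phi_0\!\left(1\pm\frac wN\right)=\sum_jc_je^{-i\zeta_j}\sqrt{\frac2{\pi\beta_jN}}
 \cos\!\left(\beta_jN-\frac\pi4\pm\beta_jw\right).
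\end{gather}
The two stationary points combine through the identity
\begin{equation}
 \sum_\pm\pm e^{\pm i(p-\pi/4)}\cos\!\left(\beta N-\frac\pi4\pm\beta w\right)
 =i\left[e^{-i\beta w}\sin(p-\beta N)-e^{i\beta w}\cos(p+\beta N)\right].
\end{equation}
Define $e_\nu(t)=i\int_0^te^{i\nu w}dw$, so that $e_\nu=(e^{i\nu t}-1)/\nu$ and $e_0=it$. Then $\delta B=2N^{-2}[e^{-i\zeta}U+o(1)]$, where
\begin{equation}
 U=\sum_{j\ge1}\frac{c_je^{i(\zeta-\zeta_j)}}{\sqrt{\beta_j}}
 \left[\sin(p-\beta_jN)\,e_{1-\beta_j}(t)-\cos(p+\beta_jN)\,e_{1+\beta_j}(t)\right].
 \label{eq:U}
\end{equation}

We can now form the intensity, using $|B_{\mathbf y}|^2-|B_0|^2=2\,\mathrm{Re}(B_0^*\delta B)+|\delta B|^2$. The annulus has area $O(N^2)$, so $|\delta B|^2$ has $L^2$ norm $O(N^{-3})$. The remainder in Eq.~\eqref{eq:B} changes the intensity by $O(N^{-7/2})$ in this norm. In the cross term, $N^2\delta B$ and $U$ are bounded and $F$ is square integrable. Dominated convergence therefore allows the bounded-$v$ form of $\delta B$ to be used on the whole annulus. Hence, in $L^2(d^2p)$,
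\begin{equation}
 K_{\mathbf y}-K_0=\frac8{N^3}\,\mathrm{Re}\left[F(v)\,U\right]+o(N^{-5/2}).
 \label{eq:kernel}
\end{equation}
The displayed term has norm of order $N^{-5/2}$.

As an independent check, take the single ring $\Phi_0=J_0(Nu)$, with $p=N$ and $\mathbf y$ along $\varphi=0$. Graf's addition theorem and Lommel's integral give
\begin{align}
 A_{\mathbf y}&=\pi\sum_m(-i)^mJ_m(y)e^{im\varphi}
 \left[J_m'(N)^2+\left(1-\frac{m^2}{N^2}\right)J_m(N)^2\right]\nonumber\\
 &=\frac2N\left[e^{-it}-\frac{\cos2N}{2N}\,e^{it}+O(N^{-2})\right].
\end{align}
Thus $K_{\mathbf y}-K_0\simeq-4N^{-3}\cos2N\,(\cos2t-1)$, which is the value of the leading term in Eq.~\eqref{eq:kernel}.

\section{All-order multipole response}\label{sec:response}

Equation~\eqref{eq:kernel} depends on the source position only through a linear term and exponentials, so the brightness average can be done without expanding. We first obtain the residual image and its norms. We then specialize to a binary, and finally compare the image with the field from which it was formed.

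\subsection{Resummed residual}

Let $V(\mathbf k)=\langle e^{-i\mathbf k\cdot(\mathbf x_s-\mathbf x_c)}\rangle$ be the source visibility, which generates all central moments. With $t_c=\langle t\rangle$, define
\begin{equation}
 D_\nu(\varphi)=\langle e^{i\nu t}\rangle-e^{i\nu t_c}
 =e^{i\nu t_c}\left[V\!\left(\frac{\nu\omega b_1}{z_0}\mathbf e_\varphi\right)-1\right],
 \qquad D\equiv D_2 .
 \label{eq:D}
\end{equation}
For $\nu\ne0$ we have $\langle e_\nu(t)\rangle-e_\nu(t_c)=D_\nu/\nu$. The linear function $e_0$ gives zero. Equation~\eqref{eq:kernel} therefore yields our main result,
\begin{equation}
 \boxed{\;\Delta I=-\frac4{N^3}\cos(p+N)\,\mathrm{Re}\left[F(v)D(\varphi)\right]
 +\Delta I_{\rm w}+o(N^{-5/2})\;}
 \label{eq:main}
\end{equation}
with the error measured in $L^2(d^2p)$. The winding rays contribute
\begin{equation}
 \Delta I_{\rm w}=\frac8{N^3}\,\mathrm{Re}\sum_{j\ge2}
 \frac{c_je^{i(\zeta-\zeta_j)}F(v)}{\sqrt{\beta_j}}
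 \left[\sin(p-\beta_jN)\frac{D_{1-\beta_j}}{1-\beta_j}
 -\cos(p+\beta_jN)\frac{D_{1+\beta_j}}{1+\beta_j}\right].
 \label{eq:winding}
\end{equation}

The first term has a simple origin. The ring at position angle $\varphi$ is formed by rays that pass one side of the black hole. The rim diffracts into the same direction a small part of the wave that passed the opposite side. Their interference measures the visibility on the baseline $2b_1\mathbf e_\varphi$.

Because Eq.~\eqref{eq:kernel} may be differentiated in $\mathbf y$, it also gives every truncation. The response $\Delta I_n$ is Eq.~\eqref{eq:main} with each $D_\nu$ replaced by
\begin{equation}
 D_\nu^{(n)}=e^{i\nu t_c}\sum_{m=2}^n\frac{(i\nu)^m}{m!}\langle(t-t_c)^m\rangle,
 \qquad
 \left|D_\nu-D_\nu^{(n)}\right|\le\frac{\langle|\nu(t-t_c)|^{n+1}\rangle}{(n+1)!}.
 \label{eq:Dn}
\end{equation}
The inequality is Taylor's theorem for the exponential. It shows that the limiting moment series converges for every bounded source.

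\subsection{Structure measure and truncation error}

For fixed $\varphi$, write $\mathrm{Re}[FD]=\int_0^1g(u)\cos(vu)\,du$, with $g=\mathrm{Re}[De^{-i\zeta(1-u^2)}]$. The Fourier transform in $v$ of $(\mathrm{Re}[FD])^2$ is a convolution of two bounded functions supported on $[-1,1]$, so it vanishes at frequencies $\pm2$. The factor $\cos^2(p+N)=\frac12+\frac12\cos(4N+2v)$ can therefore be replaced by $\frac12$. Parseval's identity gives
\begin{equation}
 \int_{-\infty}^{\infty}\cos^2(p+N)\left(\mathrm{Re}[FD]\right)^2dv=\frac\pi2\int_0^1g^2\,du .
 \label{eq:parseval}
\end{equation}
Let an overbar denote the average over $\varphi$. Since $D(\varphi+\pi)=D(\varphi)^*$, the product $\mathrm{Re}D\,\mathrm{Im}D$ averages to zero. The average of $\int_0^1g^2du$ is then
\begin{equation}
 Q[D]=\frac{1+C}2\,\overline{(\mathrm{Re}D)^2}+\frac{1-C}2\,\overline{(\mathrm{Im}D)^2},
 \qquad
 C(\zeta)=\int_0^1\cos[2\zeta(1-u^2)]\,du .
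 \label{eq:Q}
\end{equation}

To leading order the image itself is $I=4|F|^2/N^2$. The function $F$ is the Fourier transform of $\frac12e^{-i\zeta(1-u^2)}$ on $[-1,1]$. The autocorrelation of this function at lag $\tau\in[0,2]$ is $\sin[\zeta\tau(2-\tau)]/(4\zeta\tau)$. Hence
\begin{equation}
 \int_{-\infty}^\infty|F|^4dv=\frac{2\pi}3H(\zeta),\qquad
 H(\zeta)=\frac38\int_0^2\frac{\sin^2[\zeta\tau(2-\tau)]}{\zeta^2\tau^2}\,d\tau .
 \label{eq:H}
\end{equation}
Both $C$ and $H$ equal $1$ at $\zeta=0$.

The first term of Eq.~\eqref{eq:main} now gives
\begin{align}
 S&=\frac1{2N}\sqrt{\frac{3\,Q[D]}{H(\zeta)}},\label{eq:S}\\
 E_n&=\sqrt{\frac{Q[D-D^{(n)}]}{Q[D]}}.\label{eq:En}
\end{align}
These expressions omit the winding rays. Applying the triangle inequality and the same Fourier argument to Eq.~\eqref{eq:winding}, we find that the full $S$ differs from Eq.~\eqref{eq:S} by at most
\begin{equation}
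 \frac1N\sqrt{\frac3H}\sum_{j\ge2}\frac{|c_j|}{\sqrt{\beta_j}}
 \sum_\pm\frac{\big(\overline{|D_{1\pm\beta_j}|^2}\big)^{1/2}}{1\pm\beta_j}+o(N^{-1}).
 \label{eq:windbound}
\end{equation}
The same bound holds for the product $SE_n$, with $D_\nu$ replaced by $D_\nu-D_\nu^{(n)}$. For a small source $|D_\nu|\propto\nu^2$, and the relative correction to $S$ is at most $\varrho\sqrt{2/(1+C)}$, where $\varrho=\sum_{j\ge2}|c_j|\beta_j^{-1/2}$. In the geometry of Ref.~\cite{Cao}, $\varrho\simeq0.04$.

\subsection{Binary source, scaling laws, and range of validity}

Consider two sources at $\mathbf x_s=(\pm a,0)$ with brightnesses in the ratio $1:q$. Define
\begin{equation}
 \kappa=\frac{2\omega b_1a}{z_0},\qquad h=\frac{1-q}{1+q},\qquad z=\kappa\cos\varphi .
 \label{eq:kappa}
\end{equation}
The centroid is at $ha$ and the second central moment is $\mu_2=(1-h^2)a^2$. Equations~\eqref{eq:D} and \eqref{eq:Dn} become
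\begin{equation}
 D=\cos z-ih\sin z-e^{-ihz},\qquad
 D^{(2)}=-\tfrac12(1-h^2)z^2e^{-ihz}.
 \label{eq:Dbinary}
\end{equation}
With $J_\pm=J_0[(1\pm h)\kappa]$, the averages in Eq.~\eqref{eq:Q} are
\begin{align}
 \overline{(\mathrm{Re}D)^2}&=1+\tfrac12J_0(2\kappa)+\tfrac12J_0(2h\kappa)-J_--J_+,\\
 \overline{(\mathrm{Im}D)^2}&=\tfrac12[1-J_0(2h\kappa)]+\tfrac12h^2[1-J_0(2\kappa)]-h(J_--J_+).
\end{align}
Three consequences follow.

\emph{Small separation.} For $\kappa\ll1$ we have $Q\simeq\frac3{64}(1+C)(1-h^2)^2\kappa^4$, so
\begin{equation}
 S\simeq\frac34\sqrt{\frac{1+C}{H}}\;\frac{\omega b_1R}{z_0^2\,d}\;\mu_2 .
 \label{eq:small}
\end{equation}
The remainder in Eq.~\eqref{eq:main} also carries a factor $\kappa^2$, since its estimate holds for second derivatives. Equation~\eqref{eq:small} supplies the coefficient in the law $S\propto\mu_2$ of Ref.~\cite{Cao}. At small defocus the residual is linear in frequency and inversely proportional to the aperture radius.

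\emph{Validity of the expansion.} By Eq.~\eqref{eq:Dn}, the moment series is an expansion in $\kappa$. The aperture enters Eq.~\eqref{eq:En} only through the weights $(1\pm C)/2$. For $q=1$, $D$ is real and even this dependence cancels:
\begin{equation}
 E_2^2=\overline{(\cos z-1+z^2/2)^2}\Big/\,\overline{(\cos z-1)^2}.
\end{equation}
This equals $1$ when $3\kappa^2/16=1-J_0(\kappa)+J_2(\kappa)$, which gives $\kappa\simeq3.07$. It grows without bound at large $\kappa$.

The conditions proposed in Ref.~\cite{Cao} are $a/z_0\ll1$ and $\eta=\kappa d/(2b_1)\ll1$. Both quantities tend to zero in the limit \eqref{eq:limit} for every fixed $\kappa$. They can thus be arbitrarily small while the second-order error exceeds unity. The second-order approximation is instead ensured by $\kappa\ll1$.

\emph{Maximum of the residual.} Let $s=Ra/(z_0d)$, which is independent of frequency. Since $N=\kappa/(2s)$, Eq.~\eqref{eq:S} reads
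\begin{equation}
 S=\frac s\kappa\sqrt{\frac{3Q}{H}} .
 \label{eq:scan}
\end{equation}
In a frequency scan at fixed geometry, $\zeta/\kappa$ is constant, and the limit \eqref{eq:limit} corresponds to small $s$. The function $S/s$ vanishes linearly as $\kappa\to0$. At large $\kappa$ we have $Q\le4$, while rescaling $\tau$ in Eq.~\eqref{eq:H} gives $H\simeq3\pi/(8\zeta)$. The limiting function is therefore $O(\kappa^{-1/2})$. The winding bound \eqref{eq:windbound} decays in the same way, because $|D_\nu|\le2$.

The residual consequently reaches a maximum of order $s$ at a finite value of $\kappa$. For equal brightness and small defocus,
\begin{equation}
 S=\frac{\sqrt3\,s}{\kappa}\left[\frac32+\frac12J_0(2\kappa)-2J_0(\kappa)\right]^{1/2}.
\end{equation}
This peaks at $\kappa\simeq2.6$, so that
\begin{equation}
 \omega_{\rm peak}\simeq1.3\,\frac{z_0}{b_1a},\qquad
 S_{\rm peak}\simeq0.85\,\frac{Ra}{z_0d}.
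 \label{eq:peak}
\end{equation}

\subsection{Distinguishability lost in Fourier imaging}

The residual is $O(N^{-1})$ even when $\kappa$ is of order unity. We now show that this smallness comes from the Fourier measurement, whereas the collected fields differ at order unity. We consider a weak source with known centroid and count independent photons. A photon emitted from position $\mathbf y$ is in the state $|\mathbf y\rangle=\Phi_{\mathbf y}/\|\Phi_{\mathbf y}\|$ on the lens.

We use the following known result \cite{Kargin,Grace}. In deciding between a pure state $|\mathbf y_c\rangle$ and a mixed state $\rho$, the smallest error probability decays with the exponent $\xi_{\rm Q}=-\ln\langle\mathbf y_c|\rho|\mathbf y_c\rangle$ per photon. Projection onto $|\mathbf y_c\rangle$ attains this exponent.

For fixed $u>0$, Eqs.~\eqref{eq:glory} and \eqref{eq:translation} give
\begin{equation}
 \sqrt{Nu}\,\Phi_{\mathbf y}(u\mathbf e_\psi)=\sum_jc_je^{-i\zeta_ju^2}\sqrt{\frac2{\pi\beta_j}}
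 \cos\!\left(\beta_jNu-\beta_j\mathbf y\cdot\mathbf e_\psi-\frac\pi4\right)+o(1),
\end{equation}
and the left side is bounded on the lens. In the overlap of two such fields, the terms that oscillate with $Nu$ vanish by the Riemann--Lebesgue lemma. What remains is
\begin{equation}
 N\int_{u\le1}\Phi_{\mathbf y'}^*\Phi_{\mathbf y}\,d^2u\to\Gamma(|\mathbf y-\mathbf y'|),\qquad
 \Gamma(y)=2\sum_j\frac{|c_j|^2}{\beta_j}J_0(\beta_jy).
 \label{eq:overlap}
\end{equation}
All source points therefore deliver the same flux per unit brightness in the limit, and
\begin{equation}
 \xi_{\rm Q}\to-\ln\left\langle\frac{\Gamma(|\mathbf y-\mathbf y_c|)^2}{\Gamma(0)^2}\right\rangle .
 \label{eq:xiQ}
\end{equation}
This limit is positive for every source that is not a single point.

Now suppose that the photons are counted in the Fourier image, over the entire image plane. Their probability density is $\mathcal P_{\mathbf y}=|A_{\mathbf y}|^2/\|A_{\mathbf y}\|_2^2$. The difference $B_{\mathbf y}-B_{\mathbf y_c}$ is the transform of $\pm\Phi_0$ on a strip of area $O(N^{-1})$, where $|\Phi_0|^2=O(N^{-1})$. Its norm is thus $O(N^{-1})$, while $\|A_{\mathbf y}\|_2$ is of order $N^{-1/2}$ by Eq.~\eqref{eq:overlap}. Equation~\eqref{eq:B} then implies $\|\sqrt{\mathcal P_{\mathbf y}}-\sqrt{\mathcal P_{\mathbf y_c}}\|_2^2=O(N^{-1})$. By concavity of the square root, any mixture $\mathcal P$ of the $\mathcal P_{\mathbf y}$ obeys
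\begin{equation}
 \int\sqrt{\mathcal P\,\mathcal P_{\mathbf y_c}}\,d^2p\ge1-O(N^{-1}).
\end{equation}
The best exponent obtainable from the image is the Chernoff exponent $\xi_{\rm F}=-\min_{0\le\lambda\le1}\ln\int\mathcal P^\lambda\mathcal P_{\mathbf y_c}^{1-\lambda}d^2p$. The logarithm is convex in $\lambda$ and nonpositive at both ends, so its value at $\lambda=\frac12$ is at most half its minimum. Hence
\begin{equation}
 \xi_{\rm F}\le-2\ln\int\sqrt{\mathcal P\,\mathcal P_{\mathbf y_c}}\,d^2p=O(N^{-1}).
 \label{eq:xiF}
\end{equation}
At fixed $\kappa$, the error exponent of any analysis of the Fourier image falls short of that of mode projection by a factor at least of order $N$.

\section{Comparison with partial-wave results}\label{sec:comparison}

We now compare the formulas with the values reported in Ref.~\cite{Cao} for $z_0=6M$, $R=20M$, $d=10M$, $a=0.05M$, and $q=4$. Our numbers are evaluations of the expressions above; no new partial-wave computation is involved. The comparison extrapolates the limit \eqref{eq:limit}, because $\theta_d=1/2$ is not small. The image region of Ref.~\cite{Cao} may also differ from ours.

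\subsection{Ray parameters and residual strength}

Simpson's rule applied to Eq.~\eqref{eq:Theta} gives $\Theta\simeq3.150$ at $r_p=4.66M$ and $\Theta\simeq3.111$ at $r_p=4.70M$. Hence $b_1\simeq6.17M$ and $\Lambda_1\simeq0.85M$, and
\begin{equation}
 N\simeq3.09\,M\omega,\qquad\kappa\simeq0.103\,M\omega,\qquad\zeta\simeq0.107\,M\omega .
\end{equation}
In this geometry $\eta\simeq0.8\,\kappa$. A scan at this one aperture could therefore not distinguish the two parameters.

For the winding rays we use the strong-deflection formula \cite{Bozza},
\begin{equation}
 \frac{b}{3\sqrt3M}-1\simeq216\,e^{-\Theta}\prod_{r\in\{z_0,R\}}
 \frac{\sqrt3-\sqrt{1+6M/r}}{\sqrt3+\sqrt{1+6M/r}} .
\end{equation}
It gives $\beta_2\simeq0.84$, $\Lambda_2\simeq1.9\times10^{-3}M$, $|c_2|\simeq0.034$, and $\varrho\simeq0.04$.

Equation~\eqref{eq:S} gives $S\simeq1.7\times10^{-3}$ at $M\omega=3$, where $H\simeq0.98$, and $S\simeq4.6\times10^{-3}$ at $M\omega=12$, where $H\simeq0.79$. The reported values are $1.9\times10^{-3}$ and $5.1\times10^{-3}$. The growth factor is $2.7$ in both cases. It is the factor $4$ of the linear law \eqref{eq:small}, reduced by defocus and by higher moments. The winding term has phases that vary rapidly with $\omega$, and it may contribute to the local variations seen in that scan.

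\subsection{Error of the second-order approximation}

Table~\ref{tab:E2} compares Eq.~\eqref{eq:En} with the reported errors. For $12\le M\omega\le20$ the tabulated values agree to about $10\%$. The formula reaches unity at $M\omega\simeq16$, compared with the reported interval $17<M\omega<18$. The agreement worsens at low frequency, and at $M\omega=3$, where $N\simeq9$, the formula is too small by a factor of two.

\begin{table}[h]
\caption{Second-order error for $a=0.05M$ and $q=4$. The analytic row uses Eqs.~\eqref{eq:En} and \eqref{eq:Dbinary}, with $C=\sum_{n\ge0}(-16\zeta^2)^n/(4n+1)!!$. No parameter is fitted.}
\label{tab:E2}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$M\omega$ & 3 & 6 & 12 & 17 & 18 & 20\\
\hline
$\kappa$ & 0.31 & 0.62 & 1.23 & 1.75 & 1.85 & 2.06\\
$C(\zeta)$ & 0.89 & 0.61 & $-0.14$ & $-0.46$ & $-0.46$ & $-0.42$\\
$E_2$, analytic & 0.027 & 0.12 & 0.55 & 1.06 & 1.13 & 1.21\\
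$E_2$, Ref.~\cite{Cao} & 0.053 & 0.145 & 0.600 & 0.995 & 1.035 & 1.095
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}\label{sec:conclusions}

We have summed the brightness-centroid expansion for an incoherent source imaged by a Schwarzschild black hole. Spherical symmetry turns a displacement of the source into a displacement of the aperture, so the residual is an edge-diffraction effect. Its main term is linear in the source visibility on the baseline $2b_1$, and the winding rays add an explicit correction.

For a binary, this gives the residual strength and every truncation error as functions of frequency, separation, brightness ratio, and aperture. The second-order law of Ref.~\cite{Cao} is the small-$\kappa$ limit. Shorter wavelengths increase the residual only up to a maximum of order $Ra/(z_0d)$. The collected field, in contrast, distinguishes the binary at order unity once $\kappa\sim1$, and projection onto the single-source mode recovers that distinguishability.

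The results rest on the semiclassical field \eqref{eq:glory} and are asymptotic in the limit \eqref{eq:limit}. We have not obtained explicit error constants at finite $N$. Nor does the limit cover arbitrarily high frequency at a fixed wide aperture, so the agreement at $d/R=1/2$ is supporting evidence only. A partial-wave calculation with a narrower aperture could test the $1/d$ law \eqref{eq:small} and the peak \eqref{eq:peak} directly. Observers far from the axis and rotating black holes require a separate analysis.

\end{document}
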